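\documentclass[12pt,letterpaper]{scrartcl}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{thm}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\cA}{\mathcal A}\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}\newcommand{\cD}{\mathcal D}
\newcommand{\cM}{\mathcal M}\newcommand{\cQ}{\mathcal Q}
\newcommand{\cW}{\mathcal W}\newcommand{\cZ}{\mathcal Z}
\newcommand{\one}{\mathbf 1}\newcommand{\id}{\mathrm{id}}
\newcommand{\mop}{\mathrm{mop}}\newcommand{\vect}{\mathrm{vect}}
\newcommand{\Hom}{\operatorname{Hom}}\newcommand{\Rex}{\operatorname{Rex}}
\newcommand{\iEnd}{\underline{\mathrm{End}}}
\newcommand{\Bl}{\mathrm{Bl}}
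\newcommand{\Bord}{\mathrm{Bord}^{\chi}_{2+\epsilon,2,1}}
\newcommand{\Prof}{\mathcal P\mathrm{rof}^{\mathcal L\mathrm{ex}}_{\Bbbk}}

\title{Modular functors with defects from non-semisimple 3d TFTs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
Hofer and Runkel showed that the 3d TFT of a possibly non-semisimple modular tensor category $\cC$ induces a chiral modular functor. We extend this symmetric monoidal 2-functor to surfaces with defect lines labelled by arbitrary finite $\cC$-module categories, and we prove that it has no other extensions to surfaces with defect lines.

The modular functors of two modular tensor categories can be joined by a non-zero domain wall if and only if the categories are Witt equivalent as ribbon categories and their anomalies agree. We classify all such walls, and with them all extensions to open-closed bordisms. No rigidity, exactness or semisimplicity is assumed of the defects.
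\end{abstract}

\tableofcontents

\section{Introduction}

Spaces of conformal blocks carry actions of mapping class groups, and they can be computed by cutting a surface along circles. A modular functor records these two properties. Lyubashenko constructed one from every modular tensor category $\cC$, semisimple or not \cite{Lyu96}. Hofer and Runkel \cite{HR24} derived it from the 3d TFT $\widehat{\mathrm V}_\cC$ of \cite{DGGPR}, in the form of a symmetric monoidal 2-functor
\[
 \Bl_\cC\colon\Bord\longrightarrow\Prof
\]
from chiral bordisms to finite linear categories and left exact profunctors. Modular functors are classified in terms of their genus zero part in \cite{BW22}, and those coming from modular tensor categories are characterised in \cite{Woi25}.

\medskip

The surfaces in these results carry no defects. The passage from chiral to full conformal field theory uses surface defects in three dimensions \cite{KS11,HR25}, and these meet a boundary surface in defect lines. For modular fusion categories, the analysis of line operators in \cite{KK12,FSV13} predicts that defects are labelled by module categories and that domain walls exist only within a Witt class. Such defects were constructed from separable Frobenius algebras in \cite{CRS19,KMRS22}, and the obstruction to boundaries was proved for fully extended theories in \cite{FT21}. Without semisimplicity there are constructions for Drinfeld centres: a framed modular functor with defects \cite{FSS22}, and open-closed modular functors from string-nets \cite{MSWY23,MWY26}. Defect skein modules for non-semisimple module categories are defined in \cite{KR26}.

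Here we extend $\Bl_\cC$ to surfaces with defects for every $\cC$. We also show, using only the axioms of a 2-functor, that our list of defects is complete.

\subsection*{Statement of the main results}

A set of \emph{defect data} $\mathbb D$ consists of phases, which label regions of a surface, and line types, which label the lines between them. Such labelled surfaces form a 2-category $\Bord(\mathbb D)$, see Section~\ref{ssec:bord}. Let $\mathbb D_\cC$ have one phase, and the finite right $\cC$-module categories as line types.

\begin{thm}[Theorem~\ref{thm:defects}]
For every modular tensor category $\cC$, the TFT $\widehat{\mathrm V}_\cC$ induces a symmetric monoidal 2-functor
\[
 \Bl^{\mathrm{def}}_\cC\colon\Bord(\mathbb D_\cC)\longrightarrow\Prof
\]
which extends $\Bl_\cC$. Every extension of $\Bl_\cC$ to defect data with one phase is isomorphic to the pullback of $\Bl^{\mathrm{def}}_\cC$ along an assignment of module categories to its line types. These module categories are unique up to equivalence.
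\end{thm}

The main theorem of \cite{HR24}, which we use as input, is the case without lines. The module categories need not be exact or carry a trace.

A \emph{wall} between $\Bl_\cC$ and $\Bl_\cD$ is a common extension to surfaces with two phases separated by one type of line. Write $\delta_\cC$ for the scalar by which the gluing anomaly acts in $\Bl_\cC$, and $\overline\cD$ for $\cD$ with inverse braiding and twist.

\begin{thm}[Theorem~\ref{thm:walls}]
A non-zero wall between $\Bl_\cC$ and $\Bl_\cD$ exists if and only if $\delta_\cC=\delta_\cD$ and there is a ribbon equivalence $\cC\boxtimes\overline\cD\simeq\cZ(\cA)$ for a pivotal finite tensor category $\cA$. In this case the isomorphism classes of non-zero walls correspond bijectively to the equivalence classes of non-zero finite $\cA$-module categories.
\end{thm}

The second condition implies $\delta_\cC=\pm\delta_\cD$, so the first only fixes the sign of a square root in the definition of the TFT. For $\cD=\vect$ the theorem describes all open-closed extensions of $\Bl_\cC$ (Corollary~\ref{cor:oc}).

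Both theorems rest on Proposition~\ref{prop:local}. There a relation in genus one, a categorified form of the Cardy condition used in \cite{MS06}, forces the category of a two-pointed circle to be a category of module functors. Together with the theorem of \cite{CSZ25} on simple algebras, this lets us prove rigidity rather than assume it.

\medskip

Section~\ref{sec:alg} contains the algebra we need. Section~\ref{sec:local} introduces defect modular functors and determines their local structure. The first theorem is proved in Section~\ref{sec:con} and the second in Section~\ref{sec:walls}.

\subsection*{Conventions}

The field $\Bbbk$ is algebraically closed of characteristic zero. Manifolds are oriented, and are cut and glued using collars.

We write $\Rex$ for the symmetric monoidal 2-category of finite linear categories and right exact functors. By the Eilenberg--Watts theorem, its 1-morphisms are finite-dimensional bimodules over finite-dimensional algebras, and $G\mapsto\Hom(G(-),-)$ identifies it with $\Prof$ up to the direction of 2-morphisms. All 2-morphisms between bordisms are invertible, so we may and do take $\Rex$ as our target.

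A \emph{finite monoidal category} is a finite linear category with a bilinear monoidal product that is right exact in each variable. It is a \emph{finite tensor category} if it is rigid and its unit is simple. Module categories are finite, with right exact action. The superscript $\mop$ reverses the monoidal product.

\section{Algebraic preliminaries}\label{sec:alg}

We list the known results on module categories and Drinfeld centres that will be used, and deduce two lemmas. Our general reference is \cite{EGNO}.

\subsection{Module categories}

For algebras $R,S$ in a finite tensor category $\cA$, we write ${}_R\cA$, $\cA_R$ and ${}_S\cA_R$ for the categories of left modules, right modules and bimodules.
\begin{itemize}
\item[(M1)] Every right $\cA$-module category is equivalent to some ${}_R\cA$, and one can arrange that $R$ is projective as an object of ${}_R\cA$. The relative tensor product gives ${}_S\cA_R\simeq\Rex_\cA({}_R\cA,{}_S\cA)$. See \cite[Sec.\,7.10--7.11]{EGNO} and \cite{DSS19}.
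\item[(M2)] The module category ${}_R\cA$ is exact if and only if $R$ is a finite product of simple algebras \cite{CSZ25}. Separable algebras are exact, so they are such products.
\item[(M3)] Let $S$ be simple and $\cM={}_S\cA$. Then $\cM\simeq{}_{\iEnd(n)}\cA$ for every non-zero $n\in\cM$. The category $\cA^*=\Rex_\cA(\cM,\cM)$ is a finite tensor category, and the action functor $\cA\to\Rex_{\cA^*}(\cM,\cM)$ is an equivalence. This follows from (M2) and \cite[Sec.\,7.10--7.12]{EGNO}. Moreover, $b\mapsto b\otimes S$ is a braided equivalence $\cZ(\cA)\to\cZ({}_S\cA_S)$ \cite{Sch01}.
\end{itemize}

\subsection{Witt trivialisations}

Let $\cB$ be a braided finite monoidal category. A \emph{$\cB$-central category} is a finite monoidal category $\cW$ with a right exact monoidal functor $F\colon\cB\to\cW$ and a braided lift of $F$ to $\cZ(\cW)$. A \emph{central equivalence} is a monoidal equivalence $\Phi$ with a monoidal isomorphism $\Phi F\cong F'$ that respects the half braidings. For an algebra $R$ in $\cW$, the category ${}_R\cW_R$ is $\cB$-central via $b\mapsto F(b)\otimes R$.

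Now let $\cB$ be modular. Following \cite{FSV13}, a $\cB$-central finite tensor category $\cA$ is a \emph{Witt trivialisation} of $\cB$ if $\cB\to\cZ(\cA)$ is an equivalence. Let $I$ be the right adjoint of $F$ and let $L_\cA=I(\one)$, a commutative algebra in $\cB$. We use the following facts, see \cite[Sec.\,7.13,\,7.16]{EGNO} and \cite{BN11,SY26}.
\begin{itemize}
\item[(W1)] Every object of $\cA$ is a quotient of some $F(b)$. Two-sided multiplication is an equivalence $\cA\boxtimes\cA^\mop\simeq\Rex_\cB(\cA,\cA)$.
\item[(W2)] The functor $I$ is a central equivalence from $\cA$ to the category of $L_\cA$-modules in $\cB$. We have $\mathrm{FPdim}(L_\cA)^2=\mathrm{FPdim}(\cB)$, and every local $L_\cA$-module is a direct sum of copies of $L_\cA$.
\end{itemize}
We call the Witt trivialisation \emph{pivotal} if the twist $\theta$ of $\cB$ is induced by a pivotal structure on $\cA$.

\begin{lemma}\label{lem:pivotal}
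A Witt trivialisation $\cA$ is pivotal if and only if $\theta_{L_\cA}=\id$. In this case, every simple $K\in\cA$ with $\theta_{I(K)}=\id$ is isomorphic to $\one$.
\end{lemma}

\begin{proof}
The pivotal structure of $\cB$ is $j=u\theta$, where $u$ is the Drinfeld morphism. For any $f\colon F(b)\to\one$ in $\cA$ we have $f^{**}F(u_b)=f$, by naturality of the half braiding of $F(b)$ with respect to $f^*$. Hence
\[
 f^{**}F(j_b)=fF(\theta_b).
\]
By adjunction, the right hand side equals $f$ for all $b$ and $f$ if and only if $\theta_{L_\cA}=\id$. This condition is therefore necessary.

Suppose it holds. Then $F(j)$ is natural for all morphisms $F(b)\to\one$. As it is monoidal and natural for coevaluations, it is natural for all morphisms $F(b)\to F(b')$. By (W1), objects of $\cA$ are cokernels of such morphisms, and morphisms of $\cA$ are covered by them. So $F(j)$ extends uniquely to a pivotal structure on $\cA$.

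If $L_\cA$ and its module $I(K)$ both have trivial twist, then $I(K)$ is local. The last claim now follows from (W2).
\end{proof}

Part (1) of the next lemma is due to Ostrik and Utiralova \cite[Thm.\,5.13, Cor.\,5.14]{OU26}; see also \cite{SY26}, which treats indecomposable exact module categories. We give the argument to keep track of the central structure.

\begin{lemma}\label{lem:morita}
Let $\cA$ be a Witt trivialisation of $\cB$.
\begin{enumerate}
\item[(1)] Every Witt trivialisation $\cA'$ of $\cB$ is centrally equivalent to ${}_S\cA_S$ for a simple algebra $S$.
\item[(2)] If $R,R'$ are non-zero algebras and there is a central equivalence $\Phi\colon{}_R\cA_R\to{}_{R'}\cA_{R'}$, then ${}_R\cA\simeq{}_{R'}\cA$ as module categories.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $S$ be a simple quotient algebra of $F(L_{\cA'})$. By (M3), $\cA''={}_S\cA_S$ is a Witt trivialisation. Since $L_{\cA'}$ is commutative, the action $F(L_{\cA'})\otimes S\to S$ is a morphism of algebras in $\cA''$. Its adjoint is an algebra map $L_{\cA'}\to L_{\cA''}$. By (W2), the source is simple as a module over itself and both algebras have the same Frobenius--Perron dimension. So the map is invertible, and (W2) gives $\cA'\simeq\cA''$.

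(2) The algebra $S=R\otimes R^*$ is Morita equivalent to $\one$. The regular action $R\to S$ makes it an algebra in ${}_R\cA_R$. Put $S'=\Phi(S)$. Then $\Phi$ induces a central equivalence $\cA\simeq{}_S\cA_S\simeq{}_{S'}\cA_{S'}$ and a compatible equivalence of right module categories ${}_R\cA\simeq{}_R\cA_S\simeq{}_{R'}\cA_{S'}$. In particular $S'$ is simple.

Apply $\Rex_\cB(\cA,-)$ to the central equivalence. By (W1), this gives an equivalence $\cA\boxtimes\cA\simeq{}_{S'}\cA\boxtimes\cA_{S'}$ of $\cA\boxtimes\cA^\mop$-module categories. It sends $\one\boxtimes\one$ to a simple object $n\boxtimes n'$ with $\iEnd(n)\boxtimes\iEnd(n')\cong\one\boxtimes\one$. By (M3), $S'$ is therefore Morita equivalent to $\one$ as well. We obtain a central autoequivalence $\Psi$ of $\cA$ and an equivalence ${}_R\cA\simeq{}_{R'}\cA$ which intertwines the actions up to $\Psi$.

By (W1) and $\Psi(\one)\cong\one$, the $\cB$-module functor $\Psi$ is isomorphic to $g\otimes-\otimes g^{-1}$ for an invertible $g\in\cA$. Rescale this isomorphism so that it respects the units. It is then monoidal on products in which one factor is of the form $F(b)$, and hence on all products by (W1). So $\Psi$ is inner, and twisting by it does not change the equivalence class of a module category.
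\end{proof}

\section{Defect modular functors}\label{sec:local}

We define the source 2-category and read off the algebraic structure which a modular functor attaches to a line. We then show that one sufficiently regular line determines this structure for all lines parallel to it.

\subsection{Defect bordisms}\label{ssec:bord}

The 2-category $\Bord$ of \cite[Sec.\,4.1]{HR24} has closed 1-manifolds as objects. A 1-morphism is a bordism $\Sigma$ with a Lagrangian subspace in the first real homology of the capped surface. We identify this subspace with its preimage in $H_1(\Sigma;\mathbb R)$, so that a composite $\Sigma'\diamond\Sigma$ carries the sum of the images of the two subspaces. A 2-morphism is a pair $([f],n)$ of an isotopy class of diffeomorphisms and an integer. Under vertical composition the integers add up to a Maslov index.

\emph{Defect data} $\mathbb D$ consist of a set of \emph{phases} and a set of \emph{line types}, each with a left and a right phase. The symmetric monoidal 2-category $\Bord(\mathbb D)$ is obtained as follows:
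\begin{itemize}
\item objects carry finitely many signed points labelled by line types, and the components of their complement are labelled by matching phases;
\item 1-morphisms carry a properly embedded compact oriented 1-manifold, whose components are called \emph{lines}; lines and complementary regions are labelled compatibly with each other and with the boundary;
\item diffeomorphisms and isotopies preserve the lines and all labels.
\end{itemize}
Lagrangians and integers are those of the underlying surfaces. A junction of lines is represented by a boundary circle with several marked points.

\begin{definition}
A \emph{defect modular functor} is a symmetric monoidal 2-functor $Z\colon\Bord(\mathbb D)\to\Rex$. An \emph{isomorphism} is a symmetric monoidal 2-natural equivalence.
\end{definition}

By monoidality, $(\id,1)$ acts on all surfaces by the same scalar $\delta_Z$. Different Lagrangians on a surface are compared by $(\id,0)$, which is functorial up to powers of $\delta_Z$. When we compare two functors with the same scalar, we may therefore use whichever Lagrangian is convenient.

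For a phase $\alpha$, discs with holes make $\cC_\alpha=Z(S^1_\alpha)$ a balanced braided category. From \cite{HR24} we use the following. For each modular tensor category $\cC$ there is a symmetric monoidal 2-functor $\Bl_\cC$ on $\Bord$ with
\begin{equation}\label{eq:tft}
 \Hom\big(\Bl_\cC(\Sigma)(\underline X),\underline Y\big)
 =\widehat{\mathrm V}_\cC\big(\underline\Sigma^{(\underline X;\underline Y)}\big),
\end{equation}
the state space of the capped surface with points labelled by $\underline X$ and $\underline Y$. Its balanced braided circle category is $\cC$, and the disc $S^1\to\varnothing$ is sent to $\Hom(-,\one)^*$.

The TFT depends on a square root of the modularity parameter, which we regard as part of $\cC$. Changing the root changes the sign of $\delta_\cC:=\delta_{\Bl_\cC}$. We give $\overline\cC$ the same root, so that $\delta_{\overline\cC}=\delta_\cC^{-1}$.

\subsection{Punctures and linear discs}

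Two line types are \emph{parallel} if they have the same left phase $\alpha$ and the same right phase $\beta$. For parallel $x,y$, let $S_{yx}$ be the two-pointed circle surrounding a place where an $x$-line turns into a $y$-line, and put $\cW_{yx}=Z(S_{yx})$. A \emph{puncture} is an incoming boundary circle of this kind, and a \emph{hole} is an unmarked incoming circle. To label a puncture or hole by an object means to evaluate at that object.

A \emph{linear disc} is a disc with outgoing boundary whose lines run along one diameter, with punctures on the diameter and holes off it. If there are no holes, it is determined by its labels up to a unique mapping class. Hence the $\cW_{yx}$ are the Hom categories of a 2-category, whose composition we denote by $\otimes$.

The linear disc with one hole on each side gives a monoidal functor
\[
 F\colon\cC_\alpha\boxtimes\overline{\cC_\beta}\longrightarrow\cW_{xx}.
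\]
Sliding the holes past a puncture makes $\cW_{xx}$ a central category.

\begin{lemma}\label{lem:discs}
Suppose $Z$ and $Z'$ agree on surfaces without lines. A central equivalence $\cW_{xx}\simeq\cW'_{xx}$ identifies their values on all linear discs of type $x$. The identifications are compatible with diffeomorphisms, with inserting linear discs into punctures, and with inserting discs with holes into holes.
\end{lemma}

\begin{proof}
This is the two-sided form of the description of Swiss-cheese algebras in \cite{Idr17}. A linear disc is obtained from a standard one, with value $F(c\boxtimes d)\otimes X_1\otimes\dots\otimes X_n$, by inserting a disc with holes on each side. Its mapping classes come from these two inserted discs. The standard form of a composite is reached using associators, the monoidal structure of $F$ and the half braiding. A central equivalence preserves all of these.
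\end{proof}

The \emph{cap} is the disc $S_{xx}\to\varnothing$ with one line. Its value is right exact, so it equals $\Hom(-,K_x)^*$ for some $K_x\in\cW_{xx}$. The pairing $(V,U)\mapsto\Hom(V\otimes U,K_x)^*$ is the value on a bent cylinder. It is therefore non-degenerate, that is, it induces an equivalence
\begin{equation}\label{eq:duality}
 \cW_{xy}\simeq\Rex(\cW_{yx},\vect).
\end{equation}

\subsection{Regular lines}

\begin{definition}
A line type $x$ with phases $\alpha,\beta$ is \emph{regular} if $\cC_\alpha$, $\cC_\beta$ and $\cW_{xx}$ are finite tensor categories and $K_x\cong\one$.
\end{definition}

To any phase $\alpha$ we can adjoin a \emph{transparent} line type, by pulling $Z$ back along the 2-functor which erases it. Its category is $\cC_\alpha$. If $Z$ restricts to some $\Bl_\cC$ in this phase, the transparent line is regular.

\begin{proposition}\label{prop:local}
Let $x$ be regular and let $y$ be parallel to $x$. Put $\cA=\cW_{xx}$ and $\cM=\cW_{yx}$. Then $\otimes$ induces equivalences
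\[
 \cW_{xy}\longrightarrow\Rex_\cA(\cM,\cA)
 \qquad\text{and}\qquad
 a\colon\cW_{yy}\longrightarrow\Rex_\cA(\cM,\cM).
\]
\end{proposition}

\begin{proof}
Write $\cM={}_R\cA$. Composition with the cap sends $N\in\cA_R\simeq\Rex_\cA(\cM,\cA)$ to
\[
 \Hom(N\otimes_R-,\one)^*\cong\Hom_R(-,N^\vee)^*,
\]
where $N^\vee$ is the dual left module. This is an equivalence $\cA_R\to\Rex(\cM,\vect)$. Comparing with \eqref{eq:duality} proves the first claim.

For the second, consider the functors
\[
 \cW_{yy}\xrightarrow{\ \Delta\ }\Rex(\cM,\cM)\simeq\cW_{yx}\boxtimes\cW_{xy}\xrightarrow{\ \mu\ }\cW_{yy},
\]
where $\Delta$ is $a$ followed by the forgetful functor and $\mu=\otimes$. Both are values on pairs of pants, each cut by its lines into two hexagons. In the composite surface the two $x$-lines join to a loop, and the two hexagons on each side join to an annulus. This surface is therefore also obtained from $S_{yy}\times[0,1]$ by making a hole on each side and connecting the holes by an annulus with an $x$-loop as its core.

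Let $\Omega\in\cC_\alpha\boxtimes\overline{\cC_\beta}$ be the value on that annulus, with both ends outgoing. The two decompositions give
\begin{equation}\label{eq:cardy}
 \mu\Delta\cong F(\Omega)\otimes-.
\end{equation}
Closing both ends of the annulus gives a sphere with value $\Hom(\one,K_x)^*\neq0$, so $\Omega\ne0$. Its two evaluation maps are thus epimorphisms onto $\one$. By right exactness, $F(\Omega)\otimes-$ is faithful and every object of $\cW_{yy}$ is a quotient of an object in its image. By \eqref{eq:cardy}, $a$ is faithful and every object of $\cW_{yy}$ is a quotient of an object in the image of $\mu$.

Let $m\in\cW_{yx}={}_R\cA$ and $\overline m\in\cW_{xy}\simeq\cA_R$ be the regular modules. The algebra $R$ acts on $m$ from the right and on $\overline m$ from the left. This gives a right exact functor
\[
 b\colon{}_R\cA_R\longrightarrow\cW_{yy},\qquad
 N\longmapsto m\otimes_RN\otimes_R\overline m .
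\]
We have $b(N)\otimes U\cong N\otimes_RU$, so $ab$ is the equivalence in (M1). Since $a$ is faithful, $b$ is fully faithful.

Every module is a quotient of a free one. Hence every object in the image of $\mu$, and so every object of $\cW_{yy}$, is a quotient of some $m\otimes X\otimes\overline m=b(R\otimes X\otimes R)$. Applying this also to the kernel, every object of $\cW_{yy}$ is the cokernel of a morphism $b(N')\to b(N)$. As $b$ is full and right exact, it is essentially surjective. Thus $b$ and $a$ are equivalences.
\end{proof}

In other words, any choice of equivalence $\cW_{yx}\simeq{}_R\cA$ identifies the 2-category on $x$ and $y$ with that of bimodules between the algebras $\one$ and $R$ in $\cA$. This has two immediate consequences.

\begin{corollary}\label{cor:local}
\begin{enumerate}
\item[(1)] There is an adjunction $m\dashv\overline m$ with unit $\eta\colon\one_x\to\overline m\otimes m$ and counit $\varepsilon\colon m\otimes\overline m\to\one_y$. The counit is an epimorphism, and $\overline m\otimes m=R$ as an algebra.
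\item[(2)] Morphisms $q\to q'$ in $\cW_{yy}$ correspond bijectively to $\cA$-bilinear natural transformations $V\otimes q\otimes U\to V\otimes q'\otimes U$, where $V\in\cW_{xy}$ and $U\in\cW_{yx}$.
\end{enumerate}
\end{corollary}

\section{Defect lines from algebras}\label{sec:con}

We now build new modular functors by inserting algebras along lines or over regions. The construction is factorisation homology in degree zero, see \cite{AFT17}, and we give the elementary proofs needed in this case. We then show that it produces every line parallel to a regular one.

\subsection{Lax modular functors}

A \emph{lax modular functor} $H$ is defined like a defect modular functor, except that the maps $H(\Sigma')H(\Sigma)\to H(\Sigma'\diamond\Sigma)$ and $\id\to T_\Gamma:=H(\Gamma\times[0,1])$ need not be invertible. Disjoint unions still go to Deligne products. A permutation cylinder goes to the permutation of the factors followed by $T_\Gamma$.

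Each $T_\Gamma$ is a right exact monad, and for $\Sigma\colon\Gamma\to\Gamma'$ the functor $H(\Sigma)$ is a $T_{\Gamma'}$-$T_\Gamma$-bimodule. We say that $H$ satisfies \emph{excision} if all maps
\[
 H(\Sigma')\otimes_{T_{\Gamma'}}H(\Sigma)\longrightarrow H(\Sigma'\diamond\Sigma)
\]
are invertible. In that case
\[
 H^\sharp(\Gamma)=T_\Gamma\text{-modules in }H(\Gamma),\qquad
 H^\sharp(\Sigma)=H(\Sigma)\otimes_{T_\Gamma}-
\]
is a defect modular functor. Indeed, if $H(\Gamma)$ is the category of modules over a finite-dimensional algebra, then $T_\Gamma$ is a finite-dimensional algebra under it. The $H(\Sigma)$ are ordinary bimodules over the $T_\Gamma$, and disjoint unions go to tensor products over $\Bbbk$. Excision says that these data form a symmetric monoidal 2-functor to algebras and bimodules. This is the usual passage to monads and bimodules \cite{CKW87}.

\subsection{Block functors}

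Starting from a defect modular functor $Z$, we consider new defect data of two kinds.
\begin{itemize}
\item[(L)] The phases are those of $Z$. A line type is a pair $(x,R)$, where $x$ is a line type of $Z$ and $R$ is an algebra in $\cW_{xx}$.
\item[(P)] Here $Z$ has one phase and no lines. The new phases are commutative algebras with trivial twist in $Z(S^1)$. Line types between them are arbitrary, and lines are erased before $Z$ is applied.
\end{itemize}
Let $\Sigma$ be a bordism with the new labels. In case (L), let $Y\subset\Sigma$ be the interior of its lines and put $d=1$. In case (P), let $Y$ be the interior of $\Sigma$ minus its lines and put $d=2$. Each component of $Y$ carries an algebra.

For a finite set $P\subset Y$, remove a small disc around each point of $P$ and label the new puncture or hole by the algebra. Let $G(P)$ be the value of $Z$ on the result. Shrinking a disc adds a cylinder, so $G(P)$ does not depend on the discs up to canonical isomorphism. In case (P) this uses that Dehn twists act trivially on the algebras.

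Let $V\subset Y$ be a closed $d$-ball with $\partial V\cap P=\varnothing$, and let $q$ be an interior point of $V$. Multiplying the algebras at the points of $P\cap V$ defines a \emph{fusion map}
\[
 G(P)\longrightarrow G\big((P\setminus V)\cup\{q\}\big).
\]
If $P\cap V$ is empty, this inserts the unit. The map is well defined by associativity, and in case (P) by commutativity and triviality of the twist. Fusions commute with diffeomorphisms, and fusions in disjoint balls commute with each other. Fusion in $V$ followed by fusion in a larger ball equals fusion in the larger ball.

\begin{definition}
Regard right exact functors as bimodules. Then $H(\Sigma)$ is the quotient of $\bigoplus_PG(P)$ in which every element is identified with its images under all fusion maps. On objects, $H$ agrees with $Z$.
\end{definition}

\begin{lemma}\label{lem:finite}
Let $P_0$ contain one point in each component of $Y$. The map $G(P_0)\to H(\Sigma)$ is surjective, so $H(\Sigma)$ is a 1-morphism of $\Rex$. The map is invertible if all components of $Y$ are open balls.
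\end{lemma}

\begin{proof}
A finite subset of a connected $d$-manifold lies in the interior of a ball, which proves surjectivity. In an open ball, any two closed balls lie in a third. In that case fusion in sufficiently large balls defines compatible maps $G(P)\to G(P_0)$, and these give the inverse.
\end{proof}

Fusion in a ball containing a single point moves that point. Such moves define \emph{transport} along paths of configurations, and elements are identified with their transports in $H(\Sigma)$.

Let $f_t$ be an isotopy with $f_0=\id$. Then the map $G(P)\to G(f_t(P))$ induced by $f_t$ is the transport along the path of $P$. For small $t$ this holds because $f_t$ is isotopic, relative to the removed discs, to a diffeomorphism supported in slightly larger discs. The general case follows by subdivision. Hence the action of a diffeomorphism on $H$ depends only on its isotopy class. Removing discs changes neither the capped surface nor its Lagrangian, so all 2-morphisms $([f],n)$ act on $H$, and they do so functorially.

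\subsection{Gluing of surfaces}

The composite $H(\Sigma')H(\Sigma)$ has the same presentation as $H(\Sigma'\diamond\Sigma)$, except that points and balls must avoid the gluing circles $\Gamma$. This gives the composition map of a lax modular functor. Its unit comes from $P=\varnothing$. The coherence conditions and the compatibility with disjoint unions hold on each $G(P)$, because they hold for $Z$.

\begin{proposition}\label{prop:excision}
In both cases $H$ satisfies excision, so $H^\sharp$ is a defect modular functor.
\end{proposition}

\begin{proof}
Let $Q=H(\Sigma')\otimes_{T_\Gamma}H(\Sigma)$. The two maps coequalised in $Q$ push the points in a collar of $\Gamma$ to one side or to the other. A generic path of configurations crosses $\Gamma$ finitely often, one point at a time. So the maps $G(P)\to Q$, defined for $P$ disjoint from $\Gamma$, are invariant under transport along every path between such configurations. They therefore extend uniquely to a transport invariant family for all $P$.

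Given a fusion in a ball $V$, there is an isotopy of the glued surface, preserving its lines, which moves $V$ and $P$ off $\Gamma$. This isotopy acts by transport and commutes with the fusion. Hence the extended family is invariant under all fusions. It defines a map $H(\Sigma'\diamond\Sigma)\to Q$ inverse to the canonical one.
\end{proof}

In case (L), lines of type $(x,\one)$ reproduce $Z$, so we can adjoin new line types while keeping the old ones. Linear discs have no closed lines, and Lemma~\ref{lem:finite} shows that the monad of a puncture between $(x,R)$ and $(y,R')$ is $R'\otimes-\otimes R$. Thus
\begin{equation}\label{eq:bimod}
 \cW_{(y,R')(x,R)}={}_{R'}(\cW_{yx})_R .
\end{equation}
By the same lemma, composition is the relative tensor product and the central functor of $(x,R)$ is $F(-)\otimes R$.

\subsection{Completeness}

\begin{proposition}\label{prop:complete}
Let $x$ be a regular line type of $Z$ and put $\cA=\cW_{xx}$. For each $y$ in a set of line types parallel to $x$, choose an algebra $R_y$ with $\cW_{yx}\simeq{}_{R_y}\cA$ as module categories. Then the restriction of $Z$ to these line types is isomorphic to the modular functor with line types $(x,R_y)$. The isomorphism is the identity on surfaces without lines.
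\end{proposition}

\begin{proof}
For each $y$ take the adjunction of Corollary~\ref{cor:local}(1). Geometrically, $\eta$ creates a short $y$-segment on an $x$-line, with punctures $m$ and $\overline m$ at its ends. The map $\varepsilon$ closes an $x$-gap in a $y$-line.

For an object $\Gamma$, let $\Gamma^x$ be obtained by relabelling all its points by $x$. Cylinders with one puncture on each line, labelled by $m$ or $\overline m$ as the orientation requires, define functors
\[
 E_\Gamma\colon Z(\Gamma^x)\to Z(\Gamma),\qquad U_\Gamma\colon Z(\Gamma)\to Z(\Gamma^x).
\]
The maps $\eta$ and $\varepsilon$ give an adjunction $E_\Gamma\dashv U_\Gamma$. Its counit is an epimorphism, because $\varepsilon$ is one and all functors are right exact. So $U_\Gamma$ is faithful. It is exact, being right exact and a right adjoint. By Beck's theorem it is monadic. Consequently
\begin{equation}\label{eq:capped}
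 H_Z(\Sigma)=U_{\Gamma'}\,Z(\Sigma)\,E_\Gamma
 \qquad(\Sigma\colon\Gamma\to\Gamma')
\end{equation}
is a lax modular functor which satisfies excision, and $H_Z^\sharp\cong Z$.

It remains to compare $H_Z$ with the lax functor $H$ of the line types $(x,R_y)$. Since $R_y=\overline m\otimes m$, the functor $G(P)$ is the value of $Z$ on $\Sigma$ with all lines labelled by $x$, apart from a short $y$-segment at each point of $P$. Fusion creates segments and closes gaps between neighbouring segments.

Define $G(P)\to H_Z(\Sigma)$ by creating a segment on every line that has none, and then closing all gaps which do not reach $\partial\Sigma$. By the zigzag identities, creating further segments first does not change this map. It is thus independent of choices and invariant under fusion, and gives a map $H(\Sigma)\to H_Z(\Sigma)$. These maps respect 2-morphisms, units and disjoint unions. They respect composition, because composition in $H_Z$ closes exactly the gaps that cross the gluing circles.

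If $\Sigma$ has no closed lines, the map is invertible by Lemma~\ref{lem:finite}. In particular the monads agree. Cutting out a small disc on each closed line writes any bordism as a composite of two without closed lines. Excision for $H$ and $H_Z$ now shows that the map is always invertible.
\end{proof}

\begin{theorem}\label{thm:defects}
Let $\cC$ be a modular tensor category.
\begin{enumerate}
\item[(1)] The TFT $\widehat{\mathrm V}_\cC$ induces a symmetric monoidal 2-functor
\[
 \Bl^{\mathrm{def}}_\cC\colon\Bord(\mathbb D_\cC)\longrightarrow\Prof .
\]
It restricts to $\Bl_\cC$, and it sends a circle with one positive point labelled by $\cM$ to the module category $\cM$.
\item[(2)] Let $Z$ be a defect modular functor with one phase which restricts to $\Bl_\cC$. There are module categories $\cM_y$, unique up to equivalence, such that $Z$ is isomorphic relative to $\Bl_\cC$ to the pullback of $\Bl^{\mathrm{def}}_\cC$ along $y\mapsto\cM_y$.
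\end{enumerate}
\end{theorem}

\begin{proof}
Adjoin the transparent line $x$ to $\Bl_\cC$. For each $\cM$ choose $R$ with $\cM\simeq{}_R\cC$, and apply Proposition~\ref{prop:excision} to the line types $(x,R)$. After erasing $x$, the circle $S_{yx}$ has a single point, which we take as the positive one. So \eqref{eq:bimod} proves (1).

For (2), adjoin the transparent line $x$ to $Z$, put $\cM_y=\cW_{yx}$, and apply Proposition~\ref{prop:complete}. Uniqueness follows by evaluating on circles with one point.
\end{proof}

\begin{remark}
\begin{enumerate}
\item[(1)] By \eqref{eq:tft} and Lemma~\ref{lem:finite}, the block spaces of $\Bl^{\mathrm{def}}_\cC$ are subspaces of state spaces of $\widehat{\mathrm V}_\cC$, with one additional $R$-labelled point for each line. For $\cC=\vect$, a closed line contributes the factor $(R/[R,R])^*$.
\item[(2)] Objects on a circle with several points carry one algebra action for each point. They correspond to the multi-modules of \cite{CRS19}. There the algebras are separable symmetric Frobenius algebras, and block spaces are images of projectors. Replacing projectors by colimits removes these assumptions in dimension $2+\epsilon$. We make no claim about general 3-bordisms with surface defects.
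\end{enumerate}
\end{remark}

\section{Domain walls}\label{sec:walls}

Between two different phases there is no transparent line. We first decide when a regular line exists and then show that it is determined by its central category. Throughout, $\cC$ and $\cD$ are modular tensor categories and $\cB=\cC\boxtimes\overline\cD$.

\begin{definition}
A \emph{wall} between $\Bl_\cC$ and $\Bl_\cD$ is a defect modular functor with two phases and one line type $y$ separating them, together with identifications of its restrictions to the two phases with $\Bl_\cC$ and $\Bl_\cD$. Isomorphisms of walls respect these identifications. The \emph{wall category} is the $\cB$-central category $\cW=\cW_{yy}$, and we write $K=K_y$. The wall is \emph{non-zero} if $\cW\ne0$.
\end{definition}

A wall can only exist if $\delta_\cC=\delta_\cD$, since both scalars equal $\delta_Z$.

\subsection{Existence}

\begin{lemma}\label{lem:invertible}
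Let $E\colon\Bord\to\Rex$ be a symmetric monoidal 2-functor with $E(S^1)\simeq\vect$. Then $\delta_E=\pm1$. If $\delta_E=1$, then $E$ is isomorphic to the constant functor with value $\vect$.
\end{lemma}

\begin{proof}
By the unit and counit axioms, discs and pairs of pants are sent to one-dimensional spaces, and their twists and braidings act trivially. So all bordisms are sent to invertible functors.

Build a torus from two discs and two pairs of pants. Its Lagrangian is spanned by a gluing circle. Let $t$ be the Dehn twist about this circle, and let $s$ be of order four with $(st)^3=s^2$. Up to a power of $t$, the class $s^2$ is obtained by braiding both pairs of pants. Thus $(t,0)$ and $(s^2,0)$ act trivially. The Maslov index of three lines in a plane is $\pm1$ if they are distinct and $0$ otherwise. This gives
\[
 (s,0)^2=(s^2,0),\qquad\big((s,0)(t,0)\big)^3=(s^2,\pm1).
\]
Hence $\delta_E^2=1$.

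If $\delta_E=1$, then $E$ descends to bordisms without Lagrangians and integers. It takes values in the Picard 2-groupoid $B^2\Bbbk^\times$. By \cite{GMTW}, it is therefore classified by an element of $H^2(X;\Bbbk^\times)$, where $X$ is the connective cover of the spectrum $\Sigma MTSO(2)$. One has $\pi_0X=0$, $\pi_1X=\mathbb Z$ and $\pi_2X=0$. The last equality holds by \cite{MW07}, as the stable mapping class group is perfect. So $H^2(X;\Bbbk^\times)=\mathrm{Ext}(\mathbb Z,\Bbbk^\times)=0$.
\end{proof}

\begin{proposition}\label{prop:exist}
If $\cB$ has a pivotal Witt trivialisation, then $\delta_\cC=\pm\delta_\cD$. If moreover $\delta_\cC=\delta_\cD$, there is a non-zero wall.
\end{proposition}

\begin{proof}
As in \cite{KMRS22}, we obtain both phases from commutative algebras in one category. Let $L\in\cB$ be the algebra of the Witt trivialisation. It has trivial twist by Lemma~\ref{lem:pivotal}. Apply construction (P) to $\Bl_\cC\boxtimes\Bl_{\overline\cD}$ and $L$, and call the result $E$.

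By Lemma~\ref{lem:finite}, the monad $T_{S^1}$ is a quotient of $L\otimes-$. Its modules therefore form a full subcategory of the $L$-modules, closed under direct sums. Transport around the cylinder shows that they are local. The value $L$ on the disc is one of them, so (W2) gives $E(S^1)\simeq\vect$. Since $\delta_E=\delta_\cC\delta_\cD^{-1}$, Lemma~\ref{lem:invertible} proves the first claim. It also shows that $E$ is trivial if $\delta_\cC=\delta_\cD$.

The same argument applies to the algebra $L'$ of the ribbon equivalence $\overline\cD\boxtimes\cD\simeq\cZ(\cD)$ \cite{Shi19}, and gives a trivial functor $E'$. Now apply (P) to $\Bl_\cC\boxtimes\Bl_{\overline\cD}\boxtimes\Bl_\cD$, with the two phases $\one\boxtimes L'$ and $L\boxtimes\one$ and one line type between them. The restrictions to the phases are $\Bl_\cC\boxtimes E'\cong\Bl_\cC$ and $E\boxtimes\Bl_\cD\cong\Bl_\cD$. By Lemma~\ref{lem:finite}, the unit of the wall category has underlying object $(\one\boxtimes L')\otimes(L\boxtimes\one)\ne0$.
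\end{proof}

\subsection{The Witt obstruction}

\begin{proposition}\label{prop:azumaya}
For every wall, two-sided multiplication is an equivalence $\cW\boxtimes\cW^\mop\to\Rex_\cB(\cW,\cW)$. If the unit of $\cW$ is simple, then $\cW$ is a Witt trivialisation of $\cB$.
\end{proposition}

\begin{proof}
Take a bordism with one phase and one line type, and cut it open along its lines. Give the result the phase $\cC$, and glue a mirror copy in the phase $\cD$ to it along the newly created boundary. This is the orientation double of \cite[Sec.\,5]{HR24}. Give it a Lagrangian invariant under the reflection, and give doubled diffeomorphisms the integer $0$. Gluing preserves invariance, and the Maslov index of three invariant Lagrangians vanishes because the reflection reverses its sign. So we have defined a symmetric monoidal 2-functor, and we pull the wall back along it.

The pullback has circle category $\cB$ and sends the disc $S^1\to\varnothing$ to $\Hom(-,\one)^*$. Its transparent line is therefore regular. A circle with $n\geq1$ points is cut into $n$ intervals and so is sent to $\cW^{\boxtimes n}$. For $n=1$, the action of $\cB$ on $\cW$ is given by $F$. For $n=2$ we obtain the monoidal category $\cW\boxtimes\cW^\mop$, acting on $\cW$ by two-sided multiplication. The two actions commute via the half braiding. The first claim is thus Proposition~\ref{prop:local}.

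Write $\cW\simeq{}_S\cB$ as a module category, so that $\cW\boxtimes\cW^\mop\simeq{}_S\cB_S$. If $\one\in\cW$ is simple, then so is $\one\boxtimes\one$, and $S$ is a simple algebra. By (M3), $\cW\boxtimes\cW^\mop$ is rigid.

For $X\in\cW$, let $[X,-]$ be the right adjoint of $-\otimes X$. The right adjoint of $-\otimes(X\boxtimes\one)$ sends the unit to $[X,\one]\boxtimes\one$. So the corresponding dual of $X\boxtimes\one$ lies in the full monoidal subcategory $\cW\boxtimes\one\simeq\cW$. The other dual is treated in the same way, and hence $\cW$ is rigid. Finally, (M3) says that
\[
 \cB\longrightarrow\Rex_{\cW\boxtimes\cW^\mop}(\cW,\cW)\simeq\cZ(\cW)
\]
is an equivalence, and this functor is the given central functor.
\end{proof}

\begin{lemma}\label{lem:regular}
Consider a wall whose category $\cW$ has simple unit.
\begin{enumerate}
\item[(1)] The wall is regular if and only if the Witt trivialisation $\cW$ is pivotal.
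\item[(2)] There is a simple algebra $S$ in $\cW$ such that $(y,S)$ is regular.
\end{enumerate}
\end{lemma}

\begin{proof}
As $\cW$ is rigid, \eqref{eq:duality} says that tensoring with $K$ is an equivalence. So $K$ is invertible.

(1) A sphere with the line as its equator and one hole on each side has value $\Hom(F(-),K)^*=\Hom(-,I(K))^*$. Rotating the equator gives an isotopy between the Dehn twists about the two holes. Their ratio acts by the twist of $\cB$, so $\theta_{I(K)}=\id$. Now apply Lemma~\ref{lem:pivotal}.

(2) Consider a sphere with punctures on its equator. Placing the cap in any gap between punctures identifies the dual of its value with a space of morphisms into $K$. Comparing different gaps gives natural isomorphisms $\rho_{X,Y}\colon\Hom(X\otimes Y,K)\to\Hom(Y\otimes X,K)$ with
\begin{equation}\label{eq:rho}
 \rho_{X\otimes Y,U}=\rho_{Y,U\otimes X}\,\rho_{X,Y\otimes U},\qquad\rho_{X,\one}=\id .
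\end{equation}
The second identity holds because the two gaps merge when the puncture labelled $\one$ is filled in.

Let $n$ be the order of $K$. The associator of the powers of $K$ is a class in $H^3(\mathbb Z/n;\Bbbk^\times)$, and every such class becomes trivial on $\mathbb Z/n^2$. So there is a graded algebra $R=\bigoplus_{i\in\mathbb Z/n^2}R_i$ with $R_i\cong K^{\otimes i}$ and invertible multiplication maps $\mu_{i,j}$. It is separable, since the characteristic is zero.

Let $t\colon R\to R_1\cong K$ be the projection. Define scalars $\chi(i)$ by $\rho(t\mu_{i,1-i})=\chi(i)\,t\mu_{1-i,i}$. By \eqref{eq:rho}, $\chi$ is a character with $\chi(1)=1$. Hence $\chi$ is trivial and $\rho(t\mu)=t\mu$.

By (M2), $R$ has a simple factor $S$ on which $t$ is non-zero. The maps $S^{\otimes k}\to S\xrightarrow{t}K$ are cyclically invariant. They therefore define linear forms on the spaces $G(P)$ for the sphere with an equator of type $(y,S)$. These forms are invariant under fusion and not all zero. So the value $\Hom(\one,K_{(y,S)})^*$ on this sphere is non-zero. The wall $(y,S)$ has simple unit by \eqref{eq:bimod}, so $K_{(y,S)}$ is invertible. It follows that $K_{(y,S)}\cong\one$.
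\end{proof}

\subsection{Uniqueness}

\begin{proposition}\label{prop:unique}
Two regular walls $Z,Z'$ with centrally equivalent wall categories are isomorphic.
\end{proposition}

\begin{proof}
Identify both wall categories with one Witt trivialisation $\cA$.

\emph{Step 1: surfaces with closed loops.}
Call a bordism \emph{looped} if all its marked boundary circles are punctures. Its lines then form closed loops through the punctures. We construct isomorphisms $\phi\colon Z(\Sigma)\to Z'(\Sigma)$ for looped $\Sigma$. They will respect 2-morphisms, disjoint unions, gluing along unmarked circles, and insertion of linear discs into punctures.

On surfaces without lines, $Z$ and $Z'$ are already identified. On linear discs we use Lemma~\ref{lem:discs}. On the cap we fix any isomorphism, which is possible since $K\cong\one\cong K'$.

Let $\Sigma$ be a sphere with holes and a single loop. Choosing a gap between punctures, or the whole loop if there are none, writes $\Sigma$ as a linear disc followed by the cap. This defines $\phi$. The two gaps adjacent to a puncture labelled $F(b)$ give the same result. Indeed, that puncture can be filled with a linear disc with two holes and no puncture, after which the gaps coincide. By (W1), naturality and right exactness, the two gaps give the same result for every label. So $\phi$ is independent of the gap, and Lemma~\ref{lem:discs} gives its compatibilities.

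In a general looped surface, each loop has an annular neighbourhood containing its punctures. After bending unmarked circles, this is a sphere of the kind just treated, and the complement of these neighbourhoods has no lines. This defines $\phi$ in general. Any two choices of neighbourhoods contain a common smaller one, from which they differ by cylinders without lines. Hence $\phi$ is independent of the choice and has the stated compatibilities.

\emph{Step 2: the circle with four points.}
A thin $\cD$-strip is a line type within the phase $\cC$. We apply Proposition~\ref{prop:local} to this line type and the transparent line of $\cC$, writing $\odot$ for composition along the strip. Both categories of strip ends are $\cA$. The value $\cQ$ of $Z$ on the circle with four wall points is $\Rex_\cC(\cA,\cA)$.

This circle has two fillings by a disc with two lines. We put a puncture on each line. The filling whose lines cut off the two $\cD$-arcs has value $U\odot V$. Denote the value of the other filling by $h(X,Y)$. Then $h(\one,\one)$ is the unit of $\cQ$, and $h(X,\one)$ acts on $\cA$ as $X\otimes-$.

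Suppose such a disc lies in a looped surface. Outside the disc, the lines join its four legs in pairs. As orientations alternate, each leg is joined to an adjacent one. Either the ends of each $\cD$-arc are joined, which we call \emph{type I}, or the ends of each $\cC$-arc are, which we call \emph{type II}.

By Corollary~\ref{cor:local}(2), morphisms $f\colon U\odot V\to h(X,Y)$ correspond bijectively to $\cC$-bilinear natural transformations between the closures $V_0\odot(-)\odot U_0$. These closures are looped surfaces of type I. So $\phi$ defines a bijection $f\mapsto\psi_{\mathrm I}(f)$ onto the corresponding morphism space for $Z'$.

In any looped surface of type I, a neighbourhood of the disc and the two joining paths is such a closure, with linear discs inserted at $U_0$ and $V_0$. By Step 1, $\phi$ therefore intertwines the actions of $f$ and $\psi_{\mathrm I}(f)$ on \emph{every} looped surface of type I. Exchanging the two phases gives a bijection $\psi_{\mathrm{II}}$ with the same property for type II. These properties characterise the two bijections. They imply that both are natural in the labels and commute with adding a labelled puncture on any of the four legs.

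\emph{Step 3: comparing the bijections.}
Let $\tau=\psi_{\mathrm I}^{-1}\psi_{\mathrm{II}}$. For projective $P\in\cA$, the internal Hom functor $\underline{\mathrm{Hom}}(P,-)\colon\cA\to\cC$ is an exact $\cC$-module functor. So $P$ has a right adjoint $\overline P$ with respect to $\odot$, and
\[
 \Hom_\cQ\big(U\odot\overline P,\,h(X,\one)\big)\cong\Hom_\cA(U,X\otimes P).
\]
By the Yoneda lemma, $\tau$ acts on this space through a natural automorphism $\tau_{X,P}$ of $X\otimes P$. Write $\tau_P=\tau_{\one,P}$.

Composing with $h(X,\one)$ on either side adds a puncture on a leg, so it commutes with $\tau$. On the left it sends $f\colon U\to P$ to $X\otimes f$, whence $\tau_{X,P}=X\otimes\tau_P$. On the right it replaces $P$ by $X^*\otimes P$ and sends $f$ to $\mathrm{coev}_X\otimes f$. Thus
\[
 (X\otimes\tau_{X^*\otimes P})(\mathrm{coev}_X\otimes P)=\mathrm{coev}_X\otimes\tau_P ,
\]
which means $\tau_{X^*\otimes P}=X^*\otimes\tau_P$. The family $\tau_P$ extends uniquely to a natural automorphism of $\id_\cA$, and this extension satisfies $\tau_{X\otimes Y}=X\otimes\tau_Y$. As $\one$ is simple, it is a scalar $t\in\Bbbk^\times$.

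\emph{Step 4: arbitrary surfaces.}
Take an adjunction $(m,\overline m,\eta,\varepsilon)$ for the strip as in Corollary~\ref{cor:local}(1), with $m$ projective by (M1). Put $\eta'=\phi\eta$ and $\varepsilon'=\psi_{\mathrm I}(\varepsilon)$. The zigzag identities and the surjectivity of the counit can be tested on closures of type I. They therefore hold for $\eta',\varepsilon'$ in $Z'$.

In type I the map $\varepsilon$ merges two loops, and $\phi\varepsilon=\varepsilon'\phi$. In type II it splits a loop, and $\phi\varepsilon=t\varepsilon'\phi$ by Step 3. The map $\eta$ creates a loop. Choose $s$ with $s^2=t^{-1}$, and multiply $\phi$ by $s^\ell$ on surfaces with $\ell$ loops. The new $\phi$ intertwines $\eta$ with $s\eta'$, and it intertwines $\varepsilon$ with $s^{-1}\varepsilon'$ in both types. It still respects 2-morphisms, disjoint unions and gluing along unmarked circles.

Regard each $\cD$-arc of a marked circle as a point of strip type. Form $E_\Gamma$ and $U_\Gamma$ as in the proof of Proposition~\ref{prop:complete}, using identities on unmarked circles. Do this for $Z$ with $(\eta,\varepsilon)$ and for $Z'$ with $(s\eta',s^{-1}\varepsilon')$. The adjunctions are monadic, so \eqref{eq:capped} defines lax modular functors with $H_Z^\sharp\cong Z$ and $H_{Z'}^\sharp\cong Z'$.

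The cylinders defining $E_\Gamma$ and $U_\Gamma$ join the two ends of each $\cD$-arc. Hence $H_Z$ and $H_{Z'}$ consist of values on looped surfaces. Their units are built from the units of the adjunctions, and their composition maps are gluings along unmarked circles followed by counits. So $\phi$ is an isomorphism $H_Z\cong H_{Z'}$. It is the identity on surfaces without lines, and thus induces an isomorphism of walls.
\end{proof}

\begin{theorem}\label{thm:walls}
Let $\cC$ and $\cD$ be modular tensor categories.
\begin{enumerate}
\item[(1)] A non-zero wall between $\Bl_\cC$ and $\Bl_\cD$ exists if and only if $\delta_\cC=\delta_\cD$ and $\cC\boxtimes\overline\cD$ has a pivotal Witt trivialisation.
\item[(2)] Suppose this holds, and fix a pivotal Witt trivialisation $\cA$. There is a bijection $\cM\mapsto Z_\cM$ from equivalence classes of non-zero finite right $\cA$-module categories to isomorphism classes of non-zero walls. The wall category of $Z_\cM$ is $\Rex_\cA(\cM,\cM)$, and as a central category it determines the wall.
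\end{enumerate}
\end{theorem}

\begin{proof}
The conditions in (1) are sufficient by Proposition~\ref{prop:exist}. Conversely, let $Z$ be a non-zero wall with line type $y$. Every subobject of $\one\in\cW$ is an ideal, so a simple quotient $S$ of $\one$ is an algebra. By \eqref{eq:bimod}, the wall $(y,S)$ has simple unit. Lemma~\ref{lem:regular}(2) then produces a regular line type. Its category is a pivotal Witt trivialisation by Lemma~\ref{lem:regular}(1). This proves (1).

By Lemma~\ref{lem:morita}(1), one further application of (L) adjoins to $Z$ a line type $x$ with $\cW_{xx}$ centrally equivalent to $\cA$. It is regular by Lemma~\ref{lem:regular}(1). By Proposition~\ref{prop:unique}, the wall given by $x$ is independent of $Z$ up to isomorphism. Fix one such wall, and for $\cM\simeq{}_R\cA$ let $Z_\cM$ be the wall with line type $(x,R)$.

Proposition~\ref{prop:complete} shows that $Z_\cM$ depends only on $\cM$ up to isomorphism, and that $Z$ is isomorphic to some $Z_\cM$. The wall category of $Z_\cM$ is ${}_R\cA_R$ by \eqref{eq:bimod}. It determines $\cM$ by Lemma~\ref{lem:morita}(2).
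\end{proof}

\begin{remark}
\begin{enumerate}
\item[(1)] Theorem~\ref{thm:walls} proves the description of defects proposed in \cite{FSV13} at the level of modular functors, and without semisimplicity. Unlike \cite{FT21}, it assumes no extension to points or to general 3-bordisms. Wall categories need not be rigid: for $\cC=\cD=\vect$ they are the bimodule categories of arbitrary finite-dimensional algebras. Finite monoidal categories which are Morita equivalent to finite tensor categories are studied in \cite{DS26}.
\item[(2)] A braided equivalence with a Drinfeld centre is not enough. Give $\cZ(\vect_{\mathbb Z/2})$ the ribbon structure with twist $-1$ on all three non-trivial simple objects. Both Gauss sums are $-2$, so one choice of square root gives $\delta=1$. Only multiples of $\one$ have trivial twist, so by Lemma~\ref{lem:pivotal} there is no pivotal Witt trivialisation. This anomaly free modular functor has no non-zero wall to $\Bl_\vect$.
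\end{enumerate}
\end{remark}

\subsection{Open-closed bordisms}

A \emph{full modular functor} is a symmetric monoidal 2-functor from the 2-category of open-closed bordisms to $\Prof$, see \cite[Sec.\,5.3]{HR24}. It \emph{extends} $\Bl_\cC$ if its pullback to $\Bord$ is identified with $\Bl_\cC$. It is \emph{non-zero} if its value on the interval is.

\begin{corollary}\label{cor:oc}
The functor $\Bl_\cC$ extends to a non-zero full modular functor if and only if $\delta_\cC=1$ and $\cC$ is ribbon equivalent to $\cZ(\cA)$ for a pivotal finite tensor category $\cA$. The isomorphism classes of such extensions then correspond bijectively to the equivalence classes of non-zero finite $\cA$-module categories $\cM$. The interval is sent to $\Rex_\cA(\cM,\cM)$.
\end{corollary}

\begin{proof}
Take $\cD=\vect$ with $\delta_\cD=1$, so that $\Bl_\cD$ is trivial by Lemma~\ref{lem:invertible}. Deleting the $\cD$-regions turns a bordism with two phases into an open-closed bordism. The orientation double, with the mirror half in the phase $\cD$, is a right inverse of this operation.

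Pulling back along the two operations turns extensions into walls and walls into extensions. An extension is recovered from its wall, because the double is a right inverse. A wall is recovered from its extension by Theorem~\ref{thm:walls}(2), because both pullbacks preserve the central category $\cW$. The claim now follows from that theorem.
\end{proof}

\begin{thebibliography}{MSWY23}\small
\bibitem[AFT17]{AFT17} D.~Ayala, J.~Francis, H.~L.~Tanaka, \emph{Factorization homology of stratified spaces}, Selecta Math. 23 (2017).
\bibitem[BN11]{BN11} A.~Brugui\`eres, S.~Natale, \emph{Exact sequences of tensor categories}, Int. Math. Res. Not. (2011).
\bibitem[BW22]{BW22} A.~Brochier, L.~Woike, \emph{A classification of modular functors via factorization homology}, arXiv:2212.11259.
\bibitem[CKW87]{CKW87} A.~Carboni, S.~Kasangian, R.~Walters, \emph{An axiomatics for bicategories of modules}, J. Pure Appl. Algebra 45 (1987).
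\bibitem[CRS19]{CRS19} N.~Carqueville, I.~Runkel, G.~Schaumann, \emph{Line and surface defects in Reshetikhin--Turaev TQFT}, arXiv:1710.10214.
\bibitem[CSZ25]{CSZ25} K.~Coulembier, M.~Stroi\'nski, T.~Zorman, \emph{Simple algebras and exact module categories}, arXiv:2501.06629.
\bibitem[DGGPR]{DGGPR} M.~De~Renzi, A.~Gainutdinov, N.~Geer, B.~Patureau-Mirand, I.~Runkel, \emph{3-dimensional TQFTs from non-semisimple modular categories}, arXiv:1912.02063.
\bibitem[DS26]{DS26} T.~D\'ecoppet, M.~Stroi\'nski, \emph{Finite pre-tensor categories that are Morita equivalent to finite tensor categories}, arXiv:2604.10753.
\bibitem[DSS19]{DSS19} C.~Douglas, C.~Schommer-Pries, N.~Snyder, \emph{The balanced tensor product of module categories}, Kyoto J. Math. 59 (2019).
\bibitem[EGNO]{EGNO} P.~Etingof, S.~Gelaki, D.~Nikshych, V.~Ostrik, \emph{Tensor categories}, Amer. Math. Soc., 2015.
\bibitem[FSS22]{FSS22} J.~Fuchs, G.~Schaumann, C.~Schweigert, \emph{A modular functor from state sums for finite tensor categories and their bimodules}, Theory Appl. Categ. 38 (2022).
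\bibitem[FSV13]{FSV13} J.~Fuchs, C.~Schweigert, A.~Valentino, \emph{Bicategories for boundary conditions and for surface defects in 3-d TFT}, Comm. Math. Phys. 321 (2013).
\bibitem[FT21]{FT21} D.~Freed, C.~Teleman, \emph{Gapped boundary theories in three dimensions}, Comm. Math. Phys. 388 (2021).
\bibitem[GMTW]{GMTW} S.~Galatius, I.~Madsen, U.~Tillmann, M.~Weiss, \emph{The homotopy type of the cobordism category}, Acta Math. 202 (2009).
\bibitem[HR24]{HR24} A.~Hofer, I.~Runkel, \emph{Modular functors from non-semisimple 3d TFTs}, arXiv:2405.18038.
\bibitem[HR25]{HR25} A.~Hofer, I.~Runkel, \emph{Non-semisimple CFT/TFT correspondence I: General setup}, arXiv:2511.21231.
\bibitem[Idr17]{Idr17} N.~Idrissi, \emph{Swiss-cheese operad and Drinfeld center}, Israel J. Math. 221 (2017).
\bibitem[KK12]{KK12} A.~Kitaev, L.~Kong, \emph{Models for gapped boundaries and domain walls}, Comm. Math. Phys. 313 (2012).
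\bibitem[KMRS22]{KMRS22} V.~Koppen, V.~Mulevi\v cius, I.~Runkel, C.~Schweigert, \emph{Domain walls between 3d phases of Reshetikhin--Turaev TQFTs}, arXiv:2105.04613.
\bibitem[KR26]{KR26} P.~Kinnear, I.~Runkel, \emph{Defects in skein theory and TQFT}, arXiv:2606.07432.
\bibitem[KS11]{KS11} A.~Kapustin, N.~Saulina, \emph{Surface operators in 3d topological field theory and 2d rational conformal field theory}, arXiv:1012.0911.
\bibitem[Lyu96]{Lyu96} V.~Lyubashenko, \emph{Ribbon abelian categories as modular categories}, J. Knot Theory Ramifications 5 (1996).
\bibitem[MS06]{MS06} G.~Moore, G.~Segal, \emph{D-branes and K-theory in 2D topological field theory}, arXiv:hep-th/0609042.
\bibitem[MSWY23]{MSWY23} L.~M\"uller, C.~Schweigert, L.~Woike, Y.~Yang, \emph{The Lyubashenko modular functor for Drinfeld centers via non-semisimple string-nets}, arXiv:2312.14010.
\bibitem[MW07]{MW07} I.~Madsen, M.~Weiss, \emph{The stable moduli space of Riemann surfaces: Mumford's conjecture}, Ann. of Math. 165 (2007).
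\bibitem[MWY26]{MWY26} L.~M\"uller, L.~Woike, D.~Yeral, \emph{Cyclic algebras, cp-rigidity and Davydov--Yetter homology}, arXiv:2612.44792.
\bibitem[OU26]{OU26} V.~Ostrik, A.~Utiralova, \emph{A non-semisimple Witt class}, arXiv:2602.10519.
\bibitem[Sch01]{Sch01} P.~Schauenburg, \emph{The monoidal center construction and bimodules}, J. Pure Appl. Algebra 158 (2001).
\bibitem[Shi19]{Shi19} K.~Shimizu, \emph{Non-degeneracy conditions for braided finite tensor categories}, Adv. Math. 355 (2019).
\bibitem[SY26]{SY26} K.~Shimizu, H.~Yadav, \emph{Lagrangian algebras and Brauer--Picard groupoids of finite tensor categories}, arXiv:2611.40776.
\bibitem[Woi25]{Woi25} L.~Woike, \emph{Reflection equivariance and the Heisenberg picture for spaces of conformal blocks}, arXiv:2507.22820.
\end{thebibliography}

\end{document}
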